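# Stability and relaxation time of a melt containing a stoichiometric phase

Claude

*Autonomous unpublished manuscript*

## Abstract

The slow relaxation of Al–Y melts has been attributed to a Cahn–Hilliard-type instability of a liquid mixed with a stoichiometric compound. It is shown that the equations proposed for this mixture by Lebedev, Lebedeva and Vasin have no such instability. Both roots of the dispersion relation are negative, and one vanishes as the fourth power of the wave number. When the flux is driven by the chemical potential of the liquid, the nonlinear problem has a unique global solution, which relaxes exponentially from every initial state. The relaxation time is found, with matching upper and lower bounds, for all values of the mobilities. In the diffusion-limited regime it grows with the size $L$ of the heterogeneous region as $L^2$ above the liquidus, as $L^{12/5}$ on the liquidus, and as $L^4$ below it. In the last case the leading coefficient is exact.

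## 1. Introduction

The viscosity of Al–Y-based alloys keeps changing for hours after melting, sometimes non-monotonically [1, 2]. The initial samples contain Al$_3$Y inclusions about $10^{-5}$ m in size. Ordinary diffusion would remove them in about $10^{-2}$ s, whereas the measured times are near $10^4$ s [2].

An analogy with spinodal decomposition [3] was put forward in [2] and developed in [4, 5]. Lebedev, Lebedeva and Vasin [6] assigned a chemical potential to the compound and linearized the resulting equations. They reported a growing mode, although the Gibbs potential of their liquid is convex. Later an approximate equation was used to argue that heterogeneities of finite amplitude are unstable even above the liquidus [7]. That work leaves the full nonlinear problem open. The phase-field models [8–10] resolve the surface of individual particles and thus address a different problem. To our knowledge, no bound on the relaxation time of the volume mixture has been derived.

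Our aim is to decide whether this mixture is unstable and to find how slowly it can relax. We correct the dispersion relation of [6] and prove that the homogeneous mixture is stable. We then determine the relaxation time for heterogeneities of arbitrary shape and amplitude, for the Gibbs functionals of both [6] and [7]. The main results are the bounds (19) and (26).

The tools are classical. The convexity construction of Section 2 is standard [11]. The theory of convex gradient flows [12] has been applied to Stefan problems with phase relaxation in [13]. Nash-type inequalities were used for Cahn–Hilliard relaxation in [14].

## 2. Model of the liquid with a stoichiometric phase

Consider a cube of side $L$ with impermeable walls. Let $\varphi\in[0,1]$ be the local fraction of the compound, $x_0\in(0,1)$ its composition, and $x$ the impurity concentration in the liquid. The local total concentration is
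$$c=\varphi x_0+(1-\varphi)x,$$
and its volume average $\bar c=\langle c\rangle$ is conserved.

We use the units of [6]: $L$ for length, $g_0$ for energy density, and $t_0=(g_0M_\varphi)^{-1}$ for time. Two parameters remain,
$$\sigma=\frac{\varepsilon^2}{g_0L^2},\qquad D_0=\frac{M_D}{L^2M_\varphi},$$
where $\varepsilon^2$ is the gradient coefficient and $M_\varphi$, $M_D$ are constant mobilities. The Gibbs energy is
$$G=\int\Big[\varphi G^S+(1-\varphi)g(x)+\frac\sigma2|\nabla u|^2\Big]dV,\qquad u=c-b\varphi . \tag{1}$$
For $b=x_0$ we have $u=(1-\varphi)x$, which is the functional of [6]. The choice $b=0$ gives the functional of [7]. Both cases are treated together.

The potential $g$ of the liquid is assumed smooth on an open interval $I\supset(0,1)$, with $g''\ge\kappa>0$ and with $g'$ taking all real values. This covers the quartic potential of [6] and strongly convex potentials with an ideal mixing entropy.

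Put $l=1-\varphi$ and $n=lx=c-x_0\varphi$. A convex function is the upper envelope of its tangents, so
$$l\,g(n/l)=\sup_{\xi\in I}\big\{l\,g(\xi)+g'(\xi)(n-l\xi)\big\}. \tag{2}$$
We use the right side as the definition in the remaining cases. At $l=0$ it is zero for $n=0$ and infinite otherwise.

Each expression in braces is affine in $(\varphi,c)$, and so is $u$. Hence **$G$ is jointly convex in $\varphi$ and $c$**. Adding a second compound, such as Al$_2$Y, does not change this, since $l$, $n$ and $u$ remain affine in the unknowns.

## 3. Relaxation equations

Introduce
$$A(x)=g(x)+(x_0-x)g'(x)-G^S,\qquad \tilde\mu=g'(x)-\sigma\nabla^2u .$$
Then $\delta G/\delta c=\tilde\mu$ and $\delta G/\delta\varphi=-A+b\sigma\nabla^2u$. The equations of [6], written for either value of $b$, are
$$\dot\varphi=A(x)-b\sigma\nabla^2u,\qquad \dot c=D_0\nabla^2\big[\varphi\mu_S+(1-\varphi)\tilde\mu\big]. \tag{3}$$
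The normal components of $\nabla u$ and of the flux vanish on the walls. In [6] the system is closed by the secant rule
$$\mu_S=\frac{G^S-g(x)}{x_0-x}. \tag{4}$$

Along solutions of (3),
$$\frac{dG}{dt}=-\int\dot\varphi^2\,dV-D_0\int\nabla\tilde\mu\cdot\nabla\big[\varphi\mu_S+(1-\varphi)\tilde\mu\big]dV .$$
Rule (4) does not make the last integrand a square. The choice
$$\mu_S=\tilde\mu \tag{5}$$
does, and so guarantees that $G$ decreases. Near equilibrium we study both closures. At large amplitude we use (5).

Let $\|\cdot\|_p$ be the $L^p$ norm. For $\langle\chi\rangle=0$ put
$$\|\chi\|_{-1}=\sup\Big\{\int\chi\psi\,dV:\ \|\nabla\psi\|_2\le1\Big\}.$$
Increments $(\phi,\chi)$ of $(\varphi,c)$ form a Hilbert space with the norm
$$\|(\phi,\chi)\|^2=\|\phi\|_2^2+D_0^{-1}\|\chi\|_{-1}^2 . \tag{6}$$

Set $G=+\infty$ unless $0\le\varphi\le1$ and $u\in H^1$. Then $G$ is lower semicontinuous. Indeed, along a convergent sequence of bounded energy, $u$ is bounded in $H^1$. A subsequence of $(\varphi,c)$ therefore converges almost everywhere, and Fatou's lemma applies to (2).

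Writing $w$ for the state, we understand (3), (5) as
$$-\dot w\in\partial G(w), \tag{7}$$
where $\partial G$ is the subdifferential for the norm (6). For smooth states with $0<\varphi<1$ and $x\in I$, this is exactly (3), (5). In general it also enforces the constraints on the state.

We use the following theorem [12, Ch. III]. Let $G$ be a proper, convex, lower semicontinuous functional on a Hilbert space, and let $w_0$ lie in the closure of $\{G<\infty\}$. Then (7) has a unique continuous solution for all $t\ge0$, locally Lipschitz for $t>0$. The distance between two solutions never increases. If $G(w_0)<\infty$, then
$$\int_0^t\|\dot w\|^2dt'=G(w_0)-G(w(t)). \tag{8}$$

Thus no solution of (7), homogeneous or not, is unstable. Inclusions with sharp boundaries are allowed as initial data, since they are limits of smoothed ones.

## 4. Equilibrium conditions and the excess Gibbs energy

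The liquidus composition $x^*$ satisfies $A(x^*)=0$. We consider the aluminium-rich side, $0<x^*<x_0$, and put
$$a=x_0-x^*,\qquad \delta=\frac{\bar c-x^*}{a}.$$
For $0<\delta<1$ the melt is below the liquidus, and the equilibrium values are $x_e=x^*$, $\varphi_e=\delta$. For $\delta\le0$ they are $x_e=\bar c$, $\varphi_e=0$.

From now on $w=(\phi,\chi)=(\varphi-\varphi_e,\,c-\bar c)$. Define
$$a_e=x_0-x_e,\qquad s=b-a_e,$$
$$y=(1-\varphi)(x-x_e)=\chi-a_e\phi,\qquad v=\chi-b\phi .$$
Here $\nabla v=\nabla u$. The number $s$ equals $x_e$ or $-a_e$, so it is not zero.

Subtract from the integrand of (1) the tangent to $g$ at $x_e$, evaluated at $c$. Its integral is fixed by conservation. What remains is
$$E=\int\big[\beta\varphi+(1-\varphi)B(x)\big]dV+\frac\sigma2\|\nabla v\|_2^2, \tag{9}$$
where
$$B(x)=g(x)-g(x_e)-g'(x_e)(x-x_e),\qquad \beta=-A(x_e)=\int_{x_e}^{x^*}(x_0-\xi)g''(\xi)\,d\xi\ge0 .$$
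Denote the first term of (9) by $E_b$. It is convex and vanishes at $w=0$. Since $B\ge\kappa(x-x_e)^2/2$ and $1-\varphi\le1$,
$$E_b\ge\beta\langle\varphi\rangle+\frac\kappa2\|y\|_2^2 . \tag{10}$$

Write $\hat f=f-\langle f\rangle$. From $v=y-s\phi$ and $\langle\chi\rangle=0$ we get
$$\phi=-\frac{\hat v}{s}+\frac{\hat y}{s}-\frac{\langle y\rangle}{a_e},\qquad \chi=-\frac{a_e}{s}\hat v+\frac bs\hat y . \tag{11}$$
By (9)–(11) and the Poincaré inequality, the constant
$$\Lambda=\sup_{w\ne0}\frac{\|w\|^2}{E(w)}$$
is finite. So $w=0$ is the unique minimum. Moreover, any conservative dynamics that does not increase $G$ satisfies $\|w(t)\|^2\le\Lambda E(w_0)$. Whatever closure is adopted, a mode can grow from infinitesimal amplitude only by raising the Gibbs energy.

For the flow (7), define the **relaxation time** $t_{1/2}$ as the least time at which $\|w(t)\|\le\|w_0\|/2$ for all initial states with the given $\bar c$.

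Convexity gives
$$\frac12\frac{d}{dt}\|w\|^2\le-E(w)\le-\frac{\|w\|^2}{\Lambda},$$
so $\|w(t)\|\le e^{-t/\Lambda}\|w_0\|$. On the other hand, (8) and the Cauchy–Schwarz inequality give $\|w(t)-w_0\|^2\le tE(w_0)$. Halving $\|w_0\|$ therefore takes at least the time $\|w_0\|^2/(4E(w_0))$. Consequently
$$\Lambda/4\le t_{1/2}\le\Lambda\ln2 . \tag{12}$$

## 5. Linearized equations and Fourier analysis

Let $0<\delta<1$, and put $k=g''(x^*)$ and $h=k/(1-\delta)$. For rule (4) we have $d\mu_S/dx=(\mu_S-g')/(x_0-x)$, which vanishes at $x^*$. Hence both closures lead to
$$\dot\phi=ahy-b\sigma\nabla^2v+f_1,\qquad \dot\chi=m\nabla^2\big(hy-\sigma\nabla^2v+f_2\big). \tag{13}$$
Here $m=(1-\delta)D_0$ for (4), and $m=D_0$ for (5). The remainders $f_{1,2}$ are smooth functions of $(\phi,y)$ that vanish to second order at zero. For (4), $f_2$ also contains $\sigma\phi\nabla^2v/(1-\delta)$.

Drop the remainders. A mode with wave number $q\ne0$ obeys $\dot w=-MHw$, where
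$$M=\begin{pmatrix}1&0\\0&mq^2\end{pmatrix},\qquad H=h\begin{pmatrix}a^2&-a\\-a&1\end{pmatrix}+\sigma q^2\begin{pmatrix}b^2&-b\\-b&1\end{pmatrix}.$$
Since $\det H=h\sigma s^2q^2$, the dispersion relation is
$$\Omega^2+\big[ha^2+\sigma b^2q^2+mq^2(h+\sigma q^2)\big]\Omega+mh\sigma s^2q^4=0 . \tag{14}$$
Both $M$ and $H$ are symmetric and positive definite. Therefore **both roots are real and negative for every $q\ne0$**. The sign of $a$ was not used, so this also holds at the second tangent point.

As $q\to0$, the fast and slow roots are
$$\Omega_m=-ha^2+O(q^2),\qquad \Omega_p=-\frac{m\sigma s^2}{a^2}q^4+O(q^6).$$
The Rayleigh quotient on the vector $(1,a)$ gives
$$|\Omega_p|\le\frac{\sigma s^2q^2}{1+a^2/(mq^2)} . \tag{15}$$

Let us compare with [6], where $b=x_0$ and $s=x^*$. The last bracket of the relation printed there contains $x_0-x^*$, while its linearized equations give $k(x_0-x^*)$. Restoring the factor $k$ yields (14). Without it, the constant term becomes
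$$\sigma x^*q^2\Big[D_0q^2(kx_0-a)+\frac{x_0a^2(k-1)}{1-\delta}\Big].$$
For $k<1$ this produces a spurious instability. For the quartic potential of [6] one has $k\ge1$, and even this expression is positive when $x^*>0$. The growing branch reported in [6] thus follows from neither relation at a physical concentration.

Stability also holds for the nonlinear equations with rule (4). In this argument constants may depend on all parameters, and $\|f\|_{H^j}=\|(1-\nabla^2)^{j/2}f\|_2$ is defined by cosine series. Put
$$X^2=\|\phi\|_{H^2}^2+m^{-1}\|(1-\nabla^2)\chi\|_{-1}^2,\qquad Y^2=h\|y\|_{H^2}^2+\sigma\|\nabla(1-\nabla^2)v\|_2^2 .$$
By (11), $\|\phi\|_{H^2}+\|\chi\|_{H^2}\le CY$. With $f=(f_1,f_2)$, equations (13) and the resulting equation for $v=\chi-b\phi$ give
$$\frac12\frac{dX^2}{dt}=-Y^2+(f_1,\phi)_{H^2}-(f_2,\chi)_{H^2}\le-\frac{Y^2}2+C\|f\|_{H^2}^2,$$
$$\frac12\frac d{dt}\|v\|_{H^2}^2\le-\frac{m\sigma}2\|\nabla^2v\|_{H^2}^2+C\big(Y^2+\|f\|_{H^2}^2\big).$$
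Add a small multiple of the second inequality to the first. We obtain a quantity $\mathcal N$, comparable to $\|\phi\|_{H^2}^2+\|v\|_{H^2}^2$, and a constant $\gamma>0$ such that
$$\dot{\mathcal N}+\gamma\mathcal R\le C\|f\|_{H^2}^2,\qquad \mathcal R=\|\phi\|_{H^2}^2+\|v\|_{H^4}^2 .$$

In three dimensions $H^2$ is an algebra of bounded functions. Hence $\|f\|_{H^2}^2\le C\mathcal N\mathcal R$ for small $\mathcal N$, with the corresponding Lipschitz bound for differences. For small data, the iteration that solves (13) with $f$ taken from the previous step is then a contraction in the norm $(\sup_t\mathcal N+\int_0^\infty\mathcal R\,dt)^{1/2}$. Its fixed point satisfies $\dot{\mathcal N}\le-\gamma\mathcal R/2$. So all sufficiently small $H^2$ perturbations decay exponentially in the original system of [6].

Uphill diffusion nevertheless occurs for a limited time. Take a linear mode with $\chi(0)=0$ and $\phi(0)\ne0$. Then
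$$\chi(t)=mq^2(ha+\sigma bq^2)\,\phi(0)\,\frac{e^{\Omega_pt}-e^{\Omega_mt}}{\Omega_p-\Omega_m}.$$
The composition contrast grows until $t=\ln(\Omega_m/\Omega_p)/(\Omega_p-\Omega_m)$ and then decays at the slow rate. Non-monotonic relaxation therefore does not require an instability.

## 6. Relaxation time below the liquidus

We return to (7) with arbitrary amplitude and $0<\delta<1$. Put
$$\tau=\frac1{\pi^2s^2\sigma}\Big(1+\frac{a^2}{\pi^2D_0}\Big),\qquad C_1=\frac{2\pi^2x_0^2}{\kappa a^2}. \tag{16}$$

The least nonzero eigenvalue of $-\nabla^2$ in the cube is $\pi^2$. The terms of (11) containing $\hat v$ therefore have squared norm (6) at most $\sigma\tau\|\nabla v\|_2^2$. The other terms have squared norm at most
$$\Big[\max(s^{-2},a^{-2})+\frac{b^2}{\pi^2s^2D_0}\Big]\|y\|_2^2\le\sigma\tau\,\frac{\pi^2x_0^2}{a^2}\|y\|_2^2,$$
because $a,|s|,b\le x_0$. The triangle and Cauchy–Schwarz inequalities give
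$$\|w\|^2\le\tau(1+C_1\sigma)\Big(\sigma\|\nabla v\|_2^2+\frac\kappa2\|y\|_2^2\Big). \tag{17}$$

For $0<\theta<1$, equation (7) and the inequality $E_b(\theta w)\le\theta E_b(w)$ imply
$$-(1-\theta)(\dot w,w)\ge E(w)-E(\theta w)\ge(1-\theta)E_b+(1-\theta^2)\frac\sigma2\|\nabla v\|_2^2 .$$
Divide by $1-\theta$ and let $\theta\to1$. With (10) and (17), every solution obeys
$$\|w(t)\|\le\|w_0\|\exp\Big[-\frac{t}{\tau(1+C_1\sigma)}\Big]. \tag{18}$$

For the opposite bound, let $z(t)$ be the slow linear mode with $q=\pi$ and small amplitude $\alpha$. It satisfies (7) up to a residual of norm $O(\alpha^2)$. Since $\partial G$ is monotone, the exact solution with the same initial value satisfies $\|w-z\|=O(\alpha^2t)$. Letting $\alpha\to0$ gives $t_{1/2}\ge\ln2/|\Omega_p|$, and $|\Omega_p|\le1/\tau$ by (15).

Thus, **for all $\sigma>0$, $D_0>0$ and $0<\delta<1$,**
$$\boxed{\ \tau\ln2\ \le\ t_{1/2}\ \le\ (1+C_1\sigma)\,\tau\ln2\ } \tag{19}$$

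The slow decay is not confined to infinitesimal amplitudes. Take $x=x^*$ initially and any profile $\phi_0\in H^1$ of zero mean. Let $\phi^0(t)$ be the cosine-series solution of
$$(a^2-D_0\nabla^2)\dot\phi^0=-\sigma D_0s^2\nabla^4\phi^0,\qquad \phi^0(0)=\phi_0 . \tag{20}$$
Its modes decay at the rates $\gamma_q=\sigma s^2q^2/(1+a^2/(D_0q^2))$. Assume that $0\le\delta+\phi^0\le1$ at all times. This holds, for example, if the absolute values of the cosine coefficients of $\phi_0$ sum to at most $\min(\delta,1-\delta)$.

Put $w^0=(\phi^0,a\phi^0)$. For this state $y=0$, $E_b=0$ and $v^0=-s\phi^0$. Define
$$p=\frac{\sigma sb\nabla^2\phi^0-\dot\phi^0}{a}.$$
Comparing the coefficients of $\phi$ and $\chi$ and using (20), we find, for any increment $z$ with associated fields $y_z$, $v_z$,
$$(\dot w^0,z)+\sigma\int\nabla v^0\cdot\nabla v_z\,dV=\int p\,y_z\,dV .$$
Take $z=w-w^0$ and use $(\dot w,z)\le E(w^0)-E(w)$. Then
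$$\frac12\frac d{dt}\|z\|^2\le-\frac\kappa2\|y\|_2^2-\int py\,dV\le\frac{\|p\|_2^2}{2\kappa}.$$
Each mode satisfies $|p_q|\le\sigma|s|x_0q^2|\phi^0_q|/a$. Integrating in time and summing over modes, we obtain
$$\sup_{t\ge0}\|w-w^0\|^2\le\frac{\sigma x_0^2}{2\kappa a^2}\Big(\|\nabla\phi_0\|_2^2+\frac{a^2}{D_0}\|\phi_0\|_2^2\Big). \tag{21}$$

Equation (20) is the viscous Cahn–Hilliard equation [15] with a diffusion coefficient equal to zero. By (21) it describes these finite-amplitude profiles for all times, with error $O(\sqrt\sigma)$. The reason is that the compound holds the liquid at the composition $x^*$, so only the gradient energy drives a flux.

## 7. Relaxation time on and above the liquidus

Now let $c_-\le\bar c\le x^*$, with a fixed $c_->0$, and let $0<\sigma\le1$. In this section constants depend only on $g$, $G^S$, $x_0$ and $c_-$. The sign $\asymp$ denotes bounds in both directions with such constants. We have $\phi=\varphi\ge0$, $\beta\asymp|\delta|$ and $|s|\asymp a_e\asymp1$. Put
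$$\eta=|\delta|+\sigma^{3/5},\qquad \rho=\langle\varphi\rangle=\|\varphi\|_1 .$$

We first bound $\Lambda$ from above. Conservation gives $a_e\rho=-\langle y\rangle$. Together with (10) and $\hat v=\hat y-s\hat\varphi$, this yields
$$\rho^2+\|y\|_2^2+\|\hat v\|_1^2\le CE. \tag{22}$$
The Sobolev inequality $\|\hat v\|_6\le C\|\nabla v\|_2$ and Hölder's inequality give Nash's inequality [16],
$$\|\hat v\|_2^2\le C\|\nabla v\|_2^{6/5}\|\hat v\|_1^{4/5}\le C\sigma^{-3/5}E .$$
By (11), the same bound holds for $\|\varphi\|_2^2$. Also $\varphi^2\le\varphi$, so (10) gives $|\delta|\,\|\varphi\|_2^2\le CE$. Adding the two estimates,
$$\|\varphi\|_2^2\le C\eta^{-1}E. \tag{23}$$

The dual Sobolev inequality and Hölder's inequality give
$$\|\hat\varphi\|_{-1}\le C\|\varphi\|_{6/5}\le C\rho^{2/3}\|\varphi\|_2^{1/3}.$$
Since $\chi=a_e\hat\varphi+\hat y$ and $\eta$ is bounded, (22) and (23) imply
$$\|\chi\|_{-1}^2\le C\eta^{-1/3}E. \tag{24}$$

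Both estimates are attained, up to constants, by a single diffuse inclusion. Fix a nonzero smooth function $\psi$ supported in the unit ball, with $0\le\psi\le c_-/4$. Let $\mathbf r_0$ be the centre of the cube, and put
$$\varphi=\psi\Big(\frac{\mathbf r-\mathbf r_0}{R}\Big),\qquad \chi=a_e(\varphi-\rho),\qquad R=\frac14\Big(\frac{\eta}{1+x^*/a}\Big)^{1/3}\le\frac14 .$$
Then $y=-a_e\rho$ is constant, and $x$ stays in $[c_-/2,x^*]$. We have
$$\rho\asymp\|\varphi\|_2^2\asymp R^3\asymp\eta,\qquad \|\nabla\varphi\|_2^2\asymp R .$$
Since $|\delta|\le\eta$ and $\sigma\le\eta^{5/3}$, formula (9) gives
$$E\le C\big(|\delta|R^3+R^6+\sigma R\big)\le C\eta^2 .$$

The support of $\varphi$ occupies less than half of the cube, so $\rho^2\le\|\varphi\|_2^2/2$. Using $\varphi$ itself as the test function in the definition of $\|\cdot\|_{-1}$,
$$\|\chi\|_{-1}^2\ge a_e^2\,\frac{(\|\varphi\|_2^2-\rho^2)^2}{\|\nabla\varphi\|_2^2}\ge C^{-1}\eta^{5/3}.$$
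For this state, therefore,
$$\frac{\|w\|^2}{E}\ge C^{-1}\big(\eta^{-1}+D_0^{-1}\eta^{-1/3}\big). \tag{25}$$

Combining (23)–(25) with (12), we find that, **uniformly in $D_0>0$, $0<\sigma\le1$ and $c_-\le\bar c\le x^*$,**
$$\boxed{\ t_{1/2}\asymp\frac1\eta+\frac1{D_0\,\eta^{1/3}},\qquad \eta=|\delta|+\sigma^{3/5}\ } \tag{26}$$

The second term has the form of the classical exchange time between a sphere of radius $R$ and its cell [17]. Here it bounds every solution. As the liquidus is approached, the gradient energy stops the radius of the slowest inclusion from falling below $R\asymp\sigma^{1/5}$. The jump from (26) to (19) at $\delta=0$ reflects the appearance of slow waves, whose amplitude is limited by $\delta$.

## 8. Conclusions

The homogeneous mixture of a convex liquid and a stoichiometric compound is stable in the model of [6]. Its slow dynamics comes from a vanishing effective diffusion coefficient. In physical units, with the diffusion time $t_D=L^2/(g_0M_D)$, the results (19) and (26) for $\sigma\le1$ read as follows.

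| State of the melt | Relaxation time, up to constants | Growth of the diffusion term with $L$ |
|---|---|---|
| Above the liquidus, $-\delta\ge\sigma^{3/5}$ | $t_0\lvert\delta\rvert^{-1}+t_D\lvert\delta\rvert^{-1/3}$ | $L^2$ |
| On or just above it, $0\le-\delta\le\sigma^{3/5}$ | $t_0\sigma^{-3/5}+t_D\sigma^{-1/5}$ | $L^{12/5}$ |
| Below the liquidus, $0<\delta<1$ | $(t_0+t_D)\,\sigma^{-1}$ | $L^4$ |

These laws restrict the interpretation of the experiments. The values quoted in [5], $\varepsilon^2\sim10^{-7}$ J m$^2$/mol and a curvature of order $10^6$ J/mol, give $\sigma\sim10^{-3}$ at $L=10^{-5}$ m. Ignoring numerical prefactors, diffusion is then slowed by at most $\sigma^{-1/5}\approx4$ above the liquidus, and by $\sigma^{-1}\sim10^3$ below it. The measured factor is about $10^6$. Within this model, hours-long relaxation above the liquidus would therefore require slow phase kinetics or heterogeneity on a much larger scale than the inclusions.

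The large-amplitude results are proved for the closure (5) with constant mobilities. For the secant rule (4) we have proved linear stability and nonlinear stability to small perturbations. For [7] our results concern the Gibbs functional and its gradient flow, not the approximate equation derived there. Thermal noise, convection and the link between structure and viscosity were not considered.
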